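\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{propdef}[equation]{Proposition-definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title{Invariants of $I^n$ through a Taylor formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Garrel's classification of the Witt invariants and the
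mod 2 cohomological invariants of $I^n$, in its general filtered form. The
invariants form a module over a ring of rational functions in one variable, and
translation by a Witt class is multiplication by an element of that ring.
Writing this element in a basis gives the classification.
\end{abstract}

\section*{Introduction}

This paper is about the natural maps from $I^n$, the $n$-th power of the
fundamental ideal of the Witt ring, to the Witt ring or to mod 2 Galois
cohomology. \emph{All fields are extensions of a fixed field $k$ of
characteristic not $2$.}

\subsection*{Invariants}

In Serre's terminology \cite{GMS}, an invariant is a natural transformation
between set-valued functors on the extensions of $k$. It need not be additive.
The best known invariant of $I^n$ is the map $e_n$ of the Milnor conjecture,
which is additive. Rost \cite{Rost} found one that is not, a divided square
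$I^n\to I^{2n}$ (see \cite[\S19]{Gar}). Related divided powers were studied by
Vial \cite{Vial} on Milnor K-theory and by Totaro \cite{Tot} on the Witt ring.

The complete description is the central theorem of Garrel's thesis
\cite[\S1.2.4]{G1}, published as \cite[Theorem 4.9]{G2}. There are invariants
$g_n^d$, almost all of which vanish on any given Witt class, such that every
invariant of $I^n$ is uniquely a sum $\sum_{d\geq0} a_dg_n^d$. The coefficients
are computed by two shift operators $\Phi^+$ and $\Phi^-$, and the
correspondence respects the natural filtrations.

Garrel's proof first builds divided powers $f_n^d$, using a versal Pfister
element in a $\lambda$-ring in \cite{G1}, and recursions on the even and odd
parts of certain series in \cite{G2}. An exact sequence for the shifts and an
induction on the degree then show that the $f_n^d$ generate the invariants
modulo each step of the filtration. The $g_n^d$ are defined recursively,
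compared with the $f_n^d$ through binomial identities, and shown to be locally
finite by another induction. One concludes because the filtration is separated.
Wittich \cite{Wit} has carried this strategy over to Milnor--Witt K-theory.

\subsection*{Contents of the paper}

Our proof rests on one observation. By the definition of $\Phi^+$, translation
by a Pfister form $\phi$ acts on invariants as $1+f_n(\phi)\Phi^+$, where $f_n$
is the inclusion in the Witt ring or the map $e_n$. Translations are
invertible, so $1+\eps\Phi^+$ is invertible, where
$\eps=f_n(\pf{-1,\dots,-1})$. The invariants therefore form a module over the
ring of polynomials in $x=\Phi^+$ with $1+\eps x$ inverted. Translation by any
class $q$ is multiplication by the series $U(q)=\sum_d f_n^d(q)x^d$, which lies
in this ring. The $g_n^d(q)$ are the coordinates of $U(q)$ in a basis of the
ring, so almost all of them vanish, and evaluating at $0$ gives the expansion of
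an arbitrary invariant. No approximation along the filtration and no binomial
identity is needed.

Section \ref{sec_context} fixes the hypotheses. Section \ref{sec_f} constructs
$U$ from a three-term identity between Pfister forms, and Section \ref{sec_g}
defines the $g_n^d$. Section \ref{sec_shift} proves the Taylor formula, and
Section \ref{sec_class} deduces the classification (Theorem \ref{thm_main}).

No result of \cite{G1,G2} is assumed, but several ideas come from there: the
axiomatic setting, the shift operators and their derivation from Serre's theorem
on Pfister forms, and the construction of divided powers by a change of variable
in $\lambda_t$, including the two substitutions we use. Treating functions as
linear forms on a ring of difference operators is classical in the calculus of
finite differences (see \cite{RR}). What we add is the module structure, the
resulting definition of the $g_n^d$ and proof of the theorem, and the shorter
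inductive step in Proposition \ref{prop_P}.

\section{Context}\label{sec_context}

For standard facts on quadratic forms we refer to \cite{EKM}. In the Witt ring
$W(K)$ put $\pf{a}=1-\langle a\rangle$ and
$\pf{a_1,\dots,a_n}=\pf{a_1}\cdots\pf{a_n}$. The set $\Pf_n(K)$ of these
$n$-fold Pfister forms generates the group $I^n(K)$. It contains $0$ and
$\theta=\pf{-1,\dots,-1}=2^n$. We have
\begin{equation}\label{eq_pfister}
  \langle a\rangle\pf{a}=-\pf{a},
  \qquad\text{hence}\qquad
  \phi^2=2^n\phi\quad\text{for }\phi\in\Pf_n(K).
\end{equation}
An invariant \emph{over $K$} is one defined on the extensions of $K$. We omit
extension of scalars from the notation.

Fix $n\geq1$. Let $A$ be a functor from extensions of $k$ to commutative rings,
with a natural filtration by ideals $A=A^0\supset A^1\supset\cdots$ such that
$A^iA^j\subset A^{i+j}$. Put $A^m=A$ for $m<0$. We assume the following, for
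every $K$.
\begin{itemize}
\item[(A1)] There are natural additive maps $f_m:I^m(K)\to A^m(K)$, for
  $m\geq1$, such that $f_i(q)f_j(q')=f_{i+j}(qq')$.
\item[(A2)] Every invariant $\Pf_n\to A$ over $K$ equals $c_0+c_1f_n$ for unique
  $c_0,c_1\in A(K)$.
\item[(A3)] If $c\in A(K)$ satisfies $f_n(\phi)c\in A^{m+n}(L)$ for all $L/K$
  and all $\phi\in\Pf_n(L)$, then $c\in A^m(K)$.
\end{itemize}

\begin{rem}
The hypotheses (i)--(iv) of \cite[\S1.2.1]{G1}, where commutativity is used
tacitly, imply these. Conditions (i) and (ii) give (A1), and (iii) applied $n$
times gives (A3). Existence in (A2) is (iv), and uniqueness follows from (A3)
because the filtration is assumed there to be separated.
\end{rem}

\begin{ex}
The two cases of interest are $A=W$, with $A^m=I^m$ and $f_m$ the inclusion, and
$A=H^*(-,\mu_2)$, with $A^m=\bigoplus_{i\geq m}H^i(-,\mu_2)$ and $f_m=e_m$. The
additive maps $e_m:\pf{a_1,\dots,a_m}\mapsto(a_1)\cup\dots\cup(a_m)$ exist by
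the Milnor conjecture \cite{OVV}.

In both cases (A2) is the theorem of Serre used in \cite{G1,G2}; see
\cite[18.1 and 27.17]{GMS}. For (A3), take $L=K((X_1))\cdots((X_n))$ and
$\phi=\pf{X_1,\dots,X_n}$. The composite of the $n$ residue maps (second
residues if $A=W$) sends $A^{m+n}(L)$ into $A^m(K)$, and sends $f_n(\phi)c$ to
$\pm c$.
\end{ex}

We write $M_K$ for the $A(K)$-module of invariants $I^n\to A$ over $K$. The
module to be described is $M=M_k=\Inv(I^n,A)$, filtered by $M^m=\Inv(I^n,A^m)$.

\section{The invariants $f_n^d$}\label{sec_f}

We begin in the Witt ring.

\begin{prop}\label{prop_P}
For every $m\geq1$ there is a group morphism
$P_m:I^m(K)\to1+tW(K)[[t]]$ such that $P_m(\phi)=1+\phi t$ for all
$\phi\in\Pf_m(K)$.
\end{prop}

\begin{proof}
It suffices to find a morphism sending each $\phi\in\Pf_m(K)$ to $1+\phi\,p(t)$,
for one fixed series $p\in t+t^2\Z[[t]]$. Indeed $p$ has a compositional inverse
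in $\Z[[t]]$, which we can then substitute for $t$.

Let $m=1$. The exterior powers of a diagonal form $\langle a_1,\dots,a_r\rangle$
are the coefficients of $\prod_i(1+\langle a_i\rangle t)$. So they define a
morphism $\lambda_t$ from the Grothendieck--Witt group $GW(K)$ to
$1+tW(K)[[t]]$. Identify $I(K)$ with the dimension zero part of $GW(K)$, so that
$\pf{a}$ becomes $\langle1\rangle-\langle a\rangle$. By \eqref{eq_pfister},
\[
  \lambda_t(\pf{a})=\frac{1+t}{1+\langle a\rangle t}
  =1+\pf{a}\frac{t}{1+\langle a\rangle t}=1+\pf{a}\frac{t}{1-t}.
\]

Suppose now that $P_m$ exists. Write $\psi\in\Pf_{m+1}(K)$ as $\rho\pf{a,b}$,
where $\rho$ is an $(m-1)$-fold Pfister form ($\rho=1$ if $m=1$). The $m$-fold
Pfister forms $u=\rho\pf{a}$, $v=\rho\pf{b}$ and $w=\rho\pf{ab}$ satisfy
\[
  u+v=w+\psi,\qquad uv=2^{m-1}\psi,\qquad w\psi=0.
\]
The first equality is a direct expansion. The others follow from
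\eqref{eq_pfister}, which gives $\rho^2=2^{m-1}\rho$ and
$\langle ab\rangle\psi=\psi$. Therefore
\[
  (1+ut)(1+vt)=(1+wt)\bigl(1+\psi\,(t+2^{m-1}t^2)\bigr).
\]
This says that $P_m(\psi)=1+\psi\,(t+2^{m-1}t^2)$, so the restriction of $P_m$
to $I^{m+1}(K)$ is a morphism of the required kind.
\end{proof}

\begin{propdef}\label{prop_U}
There is a unique group morphism $U:I^n(K)\to1+xA(K)[[x]]$ such that
\[
  U(\phi)=1+f_n(\phi)x\qquad\text{for all }\phi\in\Pf_n(K).
\]
It is natural in $K$. We write $U(q)=\sum_{d\geq0}f_n^d(q)x^d$.
\end{propdef}

\begin{proof}
The series $1+\sum_{d\geq1}c_dt^d$ with $c_d\in I^{nd}(K)$ form a group. It
contains every $1+\phi t$, hence the image of $P_n$. By (A1), the map sending
such a series to $1+\sum_{d\geq1}f_{nd}(c_d)x^d$ is multiplicative, and we
compose it with $P_n$. Uniqueness and naturality hold because Pfister forms
generate $I^n(K)$.
\end{proof}

\section{The invariants $g_n^d$}\label{sec_g}

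The series $U(q)$ is in fact a rational function. Put
$\eps=f_n(\theta)\in A^n(k)$, and
\[
  R_K=A(K)\bigl[x,(1+\eps x)^{-1}\bigr]\subset A(K)[[x]],
  \qquad y=\frac{x}{1+\eps x}.
\]
Then $x-y=\eps xy$. Since $(1+\eps x)^{-1}=1-\eps y$, the $A(K)$-algebra $R_K$
is generated by $x$ and $y$. For $s\geq0$ put
\[
  b_{2s}=(xy)^s,\qquad b_{2s+1}=x(xy)^s.
\]

\begin{lem}\label{lem_basis}
The $b_d$, for $d\geq0$, form a basis of the $A(K)$-module $R_K$.
\end{lem}

\begin{proof}
They are independent because the series $b_d$ begins with $x^d$. The relation
$x-y=\eps xy$ gives
\begin{equation}\label{eq_table}
\begin{aligned}
  x\,b_{2s}&=b_{2s+1}, &\qquad x\,b_{2s+1}&=b_{2s+2}+\eps b_{2s+3},\\
  y\,b_{2s}&=b_{2s+1}-\eps b_{2s+2}, &\qquad y\,b_{2s+1}&=b_{2s+2}.
\end{aligned}
\end{equation}
So their span, which contains $1$, is stable under $x$ and $y$.
\end{proof}

Let $\phi\in\Pf_n(K)$ and $c=f_n(\phi)$. Applying $f_{2n}$ to
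$\phi^2=\theta\phi$ gives $c^2=\eps c$, so
$(1+cx)(1-cy)=1+c(x-y-\eps xy)=1$. Thus
\begin{equation}\label{eq_Upm}
  U(\phi)=1+f_n(\phi)x,\qquad U(-\phi)=1-f_n(\phi)y.
\end{equation}

\begin{propdef}\label{prop_g}
For every $q\in I^n(K)$ we have $U(q)\in R_K$. We define $g_n^d(q)\in A(K)$ by
the finite expansion
\[
  U(q)=\sum_d g_n^d(q)\,b_d.
\]
Then $g_n^d\in M^{nd}$.
\end{propdef}

\begin{proof}
By \eqref{eq_Upm}, $U(q)$ is a product of factors $1+cx$ and $1-cy$ with
$c\in A^n(K)$. By \eqref{eq_table}, multiplication by such a factor preserves
the set of finite sums $\sum_d c_db_d$ with $c_d\in A^{nd}(K)$, and this set
contains $1$. The $g_n^d$ are natural because $U$ is natural and the $b_d$ are
defined over $k$.
\end{proof}

\section{The shift operators}\label{sec_shift}

\begin{propdef}\label{prop_shift}
For each $\alpha\in M_K$ and each sign, there is a unique $\alpha^\pm\in M_K$
such that
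\begin{equation}\label{eq_shift}
  \alpha(q\pm\phi)=\alpha(q)\pm f_n(\phi)\,\alpha^\pm(q)
\end{equation}
for all $L/K$, $q\in I^n(L)$ and $\phi\in\Pf_n(L)$. The operators
$\Phi^\pm:\alpha\mapsto\alpha^\pm$ are $A(K)$-linear, commute with the
restrictions $M_K\to M_L$, and send $M^m$ into $M^{m-n}$.
\end{propdef}

\begin{proof}
For $q\in I^n(L)$, the map $\phi\mapsto\alpha(q\pm\phi)$ is an invariant of
$\Pf_n$ over $L$. By (A2) it equals $c_0+c_1f_n$ for unique $c_0,c_1\in A(L)$.
Taking $\phi=0$ gives $c_0=\alpha(q)$, so we must put $\alpha^\pm(q)=\pm c_1$.
The uniqueness of $c_1$ shows that $\alpha^\pm$ is natural, and that $\Phi^\pm$
is linear and commutes with restriction. The last assertion follows from
\eqref{eq_shift} and (A3).
\end{proof}

For $q\in I^n(K)$, let $T_q$ be the translation of $M_K$ given by
$(T_q\alpha)(q')=\alpha(q'+q)$. The map $q\mapsto T_q$ is a morphism from
$I^n(K)$ to the group of $A(K)$-linear automorphisms of $M_K$. Here is the key
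step.

\begin{prop}[Taylor formula]\label{prop_taylor}
The $A(K)$-module structure of $M_K$ extends uniquely to an $R_K$-module
structure with $x\alpha=\alpha^+$. The restrictions $M_K\to M_L$ are
$R_K$-linear, we have $y\alpha=\alpha^-$, and
\[
  T_q\alpha=U(q)\,\alpha\qquad\text{for all }q\in I^n(K),\ \alpha\in M_K.
\]
\end{prop}

\begin{proof}
By \eqref{eq_shift}, $T_\phi=1+f_n(\phi)\Phi^+$ for $\phi\in\Pf_n(K)$. In
particular $1+\eps\Phi^+=T_\theta$ is invertible. So the action of $A(K)[x]$ in
which $x$ acts as $\Phi^+$ extends uniquely to the localization $R_K$.
Restrictions commute with $\Phi^+$, hence are $R_K$-linear.

The two morphisms sending $q$ to $T_q$ and to multiplication by $U(q)$ agree on
Pfister forms, so they are equal. Applying this to $-\phi$, for any $L/K$ and
$\phi\in\Pf_n(L)$, we get $T_{-\phi}\alpha=\alpha-f_n(\phi)\,y\alpha$ in $M_L$
by \eqref{eq_Upm}. Thus $y\alpha$ has the property that defines $\alpha^-$.
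\end{proof}

In particular $\Phi^+$ and $\Phi^-$ commute, and the iterated shifts of
\cite{G1} are
\[
  \alpha^{[d]}:=(\Phi^+)^{\lceil d/2\rceil}(\Phi^-)^{\lfloor d/2\rfloor}\alpha
  =b_d\,\alpha.
\]

\section{Classification of invariants}\label{sec_class}

\begin{thm}\label{thm_main}
Let $N=A(k)^{\N}$, filtered by
$N^m=\{(a_d)\mid a_d\in A^{m-nd}(k)\text{ for all }d\}$. The maps
\[
  F:N\to M,\quad (a_d)\mapsto\sum_d a_dg_n^d,
  \qquad\qquad
  G:M\to N,\quad \alpha\mapsto\bigl(\alpha^{[d]}(0)\bigr)_d
\]
are mutually inverse isomorphisms of filtered $A(k)$-modules.
\end{thm}

\begin{proof}
The sum defining $F$ is finite on each $q$ by Proposition \ref{prop_g}. Both
maps are linear. They respect the filtrations because $g_n^d\in M^{nd}$ and
$\Phi^\pm(M^m)\subset M^{m-n}$.

Let $\alpha\in M$ and $q\in I^n(K)$. Evaluating the Taylor formula at $0$ gives
\[
  \alpha(q)=\bigl(U(q)\alpha\bigr)(0)
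  =\sum_d g_n^d(q)\,(b_d\alpha)(0)
  =\sum_d g_n^d(q)\,\alpha^{[d]}(0).
\]
So $F\circ G$ is the identity.

Conversely, let $a=(a_d)\in N$. For each $K$, let $\ell:R_K\to A(K)$ be the
linear form with $\ell(b_d)=a_d$. For $r\in R_k$, define an invariant
$\alpha_r\in M$ by $\alpha_r(q)=\ell\bigl(r\,U(q)\bigr)$, so that
$\alpha_1=F(a)$. Since $U(q\pm\phi)=U(q)U(\pm\phi)$, formula \eqref{eq_Upm}
gives
\begin{equation}\label{eq_dual}
  (\alpha_r)^+=\alpha_{xr},\qquad(\alpha_r)^-=\alpha_{yr}.
\end{equation}
Hence $F(a)^{[d]}(0)=\alpha_{b_d}(0)=\ell(b_d)=a_d$, and $G\circ F$ is the
identity.
\end{proof}

To see that this is exactly Garrel's theorem, we check that our $g_n^d$ satisfy
the recursion by which they are defined in \cite{G1,G2}.

\begin{prop}
The $g_n^d$ form the unique family in $M$ such that $g_n^0=1$ and, for $d\geq1$,
\[
  g_n^d(0)=0,\qquad
  (g_n^d)^-=g_n^{d-1}\ \text{ if $d$ is odd},\qquad
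  (g_n^d)^+=g_n^{d-1}\ \text{ if $d$ is even}.
\]
\end{prop}

\begin{proof}
The series $U(q)$ has constant term $1$, and $U(0)=b_0$. This gives $g_n^0=1$
and $g_n^d(0)=0$. By \eqref{eq_table}, the $b_{d-1}$-coordinate of any
$r\in R_K$ is the $b_d$-coordinate of $yr$ if $d$ is odd, and of $xr$ if $d$ is
even. So the recursion follows from \eqref{eq_dual}, with $\ell$ the
$b_d$-coordinate. For uniqueness, an invariant killed by $\Phi^+$ or by $\Phi^-$
is unchanged by adding or subtracting a Pfister form, so it is determined by its
value at $0$.
\end{proof}

\begin{ex}
Take $A=W$, $n=1$ and $\alpha(q)=\langle\disc q\rangle$. Then
$\alpha(q\pm\pf{a})=\langle a\rangle\alpha(q)=\alpha(q)-\pf{a}\alpha(q)$, so
$\alpha^+=-\alpha$ and $\alpha^-=\alpha$. The theorem gives
\[
  \langle\disc q\rangle=\sum_{d\geq0}(-1)^{\lceil d/2\rceil}g_1^d(q).
\]
In particular, infinite combinations do occur.
\end{ex}

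\begin{rem}
The $g_n^d$ also have a closed form. Let $d\geq1$ and $s=\lfloor(d-1)/2\rfloor$.
The series $(1+\eps x)^sb_j$ is a polynomial of degree less than $d$ if $j<d$,
and it begins with $x^j$ if $j\geq d$. Taking the coefficient of $x^d$ in
$U(q+s\theta)=(1+\eps x)^sU(q)$ therefore gives
\[
  g_n^d(q)=f_n^d(q+s\theta)=\sum_{j=0}^{s}\binom{s}{j}\eps^jf_n^{d-j}(q).
\]
The last expression is the binomial formula of \cite[\S1.2.4]{G1}. Since
$y=(1+\eps x)^{-1}x$ acts as $T_{-\theta}\Phi^+$, the theorem can be written
\[
  \alpha(q)=\sum_{d\geq0}
  \bigl((\Phi^+)^d\alpha\bigr)\bigl(-\lfloor\tfrac d2\rfloor\theta\bigr)\cdot
  f_n^d\bigl(q+\lfloor\tfrac{d-1}2\rfloor\theta\bigr).
\]
This is the analogue for Witt classes of Gauss's forward interpolation formula,
with step $\theta$ and with $f_n^d$ in place of the binomial polynomial of
degree $d$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic and
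geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem{Gar} S. Garibaldi, \emph{Cohomological invariants: exceptional groups
and spin groups}, Mem. Amer. Math. Soc. 200 (2009), no. 937.

\bibitem{GMS} S. Garibaldi, A. Merkurjev, J.-P. Serre, \emph{Cohomological
invariants in Galois cohomology}, Amer. Math. Soc., 2003.

\bibitem{G1} N. Garrel, \emph{Invariants cohomologiques de groupes algébriques
et d'algèbres à involution}, thesis, Université Paris 13, 2018;
arXiv:2304.00082.

\bibitem{G2} N. Garrel, \emph{Witt and cohomological invariants of Witt
classes}, Ann. K-Theory 5 (2020), 213--248; arXiv:1712.01748.

\bibitem{OVV} D. Orlov, A. Vishik, V. Voevodsky, \emph{An exact sequence for
$K_*^M/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007),
1--13.

\bibitem{RR} S. Roman, G.-C. Rota, \emph{The umbral calculus}, Adv. Math. 27
(1978), 95--188.

\bibitem{Rost} M. Rost, \emph{On the Galois cohomology of
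$\mathrm{Spin}(14)$}, preprint, 1999.

\bibitem{Tot} B. Totaro, \emph{Divided powers in the Witt ring of symmetric
bilinear forms}, Ann. K-Theory 8 (2023), 275--284.

\bibitem{Vial} C. Vial, \emph{Operations in Milnor K-theory}, J. Pure Appl.
Algebra 213 (2009), 1325--1345.

\bibitem{Wit} T. Wittich, \emph{Operations on Milnor--Witt K-theory},
arXiv:2308.01008.

\end{thebibliography}

\end{document}
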